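\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\f}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gv}{\mathcal{G}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skw}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dd}{\f d}
\newcommand{\av}{\f a}
\newcommand{\vv}{\f v}
\newcommand{\ww}{\f w}
\newcommand{\DD}{\f D}
\newcommand{\EE}{\f E}
\newcommand{\rd}{\mathring{\f d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short existence proof for a dynamic model\\
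of smectic-A liquid crystals under undulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Emmrich and Lasarzik constructed global weak solutions to a three-dimensional model of
smectic-A flow in which the director may deviate from the layer normal. A simpler proof of
their theorem is given, with the same hypotheses and the same solution class. The energy
estimate alone is shown to make a Galerkin approximation in an arbitrary basis converge along
a subsequence. Higher derivatives are estimated only for the limit and at a fixed time, where
they are bounded linearly by the variational derivatives of the free energy.
\end{abstract}

\tableofcontents

\section{Introduction}
The flow of a smectic-A liquid crystal away from equilibrium can be described by three coupled
equations: a momentum balance, a second-order equation for the director, and a fourth-order
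equation for the layers. Emmrich and Lasarzik~\cite[Theorem~2.3]{EL} proved that such a system
has global weak solutions for large data. The purpose of this article is to prove their theorem
without the higher-order estimates for approximate solutions that form the technical core of
their argument.

\subsection{Properties of the smectic-A phase}
In a smectic phase, elongated molecules share a preferred orientation, the director $\dd$, and
gather in layers, which are modelled as level sets of a function $\phi$. In a smectic-A material
at rest, $\dd$ points along the layer normal $\av=\nabla\phi$. Shear can tilt $\dd$ away from
$\av$ and cause the layers to undulate. A model for this effect must treat $\dd$ and $\phi$ as
independent unknowns.

\subsection{Review of known results}
For nematic flows with a penalized length constraint, weak solutions were obtained by Lin and
Liu~\cite{LL}, and for a general class of free energies by Emmrich and Lasarzik~\cite{EL2}.
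The smectic-A model of E~\cite{E}, in which director and layer normal coincide, was analysed by
Liu~\cite{Liu} and by Segatti and Wu~\cite{SW}. Models that separate the two fields are due to
Soddemann et\,al.~\cite{So} and Stewart~\cite{St}. The system of~\cite{EL} combines features of
these last two, and we know of no existence proof for it other than the one in~\cite{EL}.

That proof bounds the Galerkin approximations of $(\dd,\phi)$ uniformly in
$L^2(0,T;H^2\times H^4)$ before passing to the limit. It uses the eigenfunctions of three
differential operators, the stability of the associated projections, an elliptic extension of
the boundary data, and a family of space-time Gagliardo--Nirenberg inequalities. The exponents
in the latter are tuned so that the nonlinear terms can be absorbed, at the price of powers of
the energy norms up to $78$ (see \cite[Lemmas~3.1--3.7 and~4.4]{EL}). The limit is then
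identified by three applications of the Aubin--Lions lemma and further interpolation.

Two observations make all of these steps unnecessary.
\begin{enumerate}
\item \emph{The energy estimate already gives compactness in the energy space.} It controls the
discrete variational derivative of the free energy in $L^2$. Testing the definition of this
derivative with the projected error gives strong convergence of $(\dd_n,\phi_n)$ in
$L^2(0,T;H^1\times H^2)$ (Lemma~\ref{lem:strong}). All coefficients of the system are locally
Lipschitz on $H^1\times H^2$, so this suffices for the limit passage.
\item \emph{The regularity of the limit is a linear matter.} At a fixed time one gains a single
derivative per step: first $\dd\in H^2$, then $\phi\in H^3$, then $\phi\in H^4$
(Lemma~\ref{lem:reg}). Each step uses H\"older's inequality and a linear elliptic estimate,
and no term has to be absorbed.
\end{enumerate}

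The individual devices have well-known origins. The elimination of the director rate from the
stress and the cancellations behind the energy law are those of~\cite{EL}; we verify them in
Lemma~\ref{lem:stress}. Compactness of the velocities in an arbitrary basis is Hopf's
argument~\cite{Ho}. The step from weak to strong convergence is the $(S_+)$ argument of monotone
operator theory, which goes back to Browder (see~\cite[Chapter~27]{Ze}). Taking the variational
derivative as a separate unknown and recovering elliptic regularity afterwards are familiar
from the Cahn--Hilliard equation. For mixed schemes of this kind, see~\cite{EFM} and, for
nematic flows, \cite{GG}. No result of~\cite{EL} is used below.

Section~\ref{sec:model} states the theorem. Section~\ref{sec:pre} contains the arguments that
do not involve time, and Section~\ref{sec:proof} the construction of the solution.
Section~\ref{sec:oseen} covers a variant of the layer normal.

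\subsection{Notation}
Throughout, $0<T<\infty$ and $\Omega\subset\R^3$ is a bounded domain of class $\Co^4$. We write
$(\nabla\ww)_{il}=\partial_l w_i$ and $\f x\otimes\f y=\f x\f y^T$. A colon denotes the Frobenius
product, and the subscripts $\sym$ and $\skw$ denote the symmetric and skew-symmetric parts of a
matrix. Lebesgue and Sobolev spaces are taken over $\Omega$, with values in the Euclidean space
that the context requires. The integral over $\Omega$ of a scalar product is $(\cdot,\cdot)$,
the $L^2$-norm is $\|\cdot\|$, and $\langle\cdot,\cdot\rangle$ is a duality pairing. We shorten
$L^p(0,T;X)$ to $L^p(X)$, and likewise for $W^{1,p}$. The space of weakly continuous maps
$[0,T]\to X$ is $\Co_w(X)$, and $\Li(X,X')$ is the space of bounded linear operators.

Let $L^2_\sigma$ and $V=H^1_{0,\sigma}$ be the closures in $L^2$ and $H^1$ of the smooth,
compactly supported, solenoidal vector fields. We use the separable Hilbert spaces
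\[
Y:=H^2\cap V,\qquad U:=H^1(\Omega;\R^3)\times H^2(\Omega),\qquad
U_0:=H^1_0(\Omega;\R^3)\times H^2_0(\Omega).
\]
Constants $c$ may change from line to line. They never depend on $t$ or on the Galerkin
index~$n$.

\section{Model and main result}\label{sec:model}
With $\av:=\nabla\phi$, $\DD:=(\nabla\vv)_\sym$ and
$\rd:=\partial_t\dd+(\vv\cdot\nabla)\dd-(\nabla\vv)_\skw\dd$, the equations for the director
$\dd$, the layer function $\phi$ and the velocity $\vv$ are
\begin{subequations}\label{sys}
\begin{align}
\rd+\lambda\DD\dd+2\kappa_1\gamma\DD\av+\gamma\f q&=0,\label{dir}\\
\partial_t\phi+\vv\cdot\nabla\phi+\lambda_p j&=0,\label{lay}\\
\partial_t\vv+(\vv\cdot\nabla)\vv+\nabla\pi-(\nabla\dd)^T\f q-j\nabla\phi
-\nabla\cdot\f T^V&=\f g,\qquad \nabla\cdot\vv=0.\label{mom}
\end{align}
\end{subequations}
Here $\f q$ and $j$ are the variational derivatives~\eqref{qj} of the free energy. As in the
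definition of weak solutions in~\cite{EL}, a gradient part of the elastic force has been included
in the pressure~$\pi$. The viscous stress is
\begin{equation}\label{TV}
\begin{aligned}
\f T^V:={}&\alpha_1(\dd\cdot\DD\dd)\,\dd\otimes\dd
+\tfrac\lambda\gamma(\dd\otimes\rd)_\sym+\tfrac1\gamma(\dd\otimes\rd)_\skw+\alpha_4\DD
+2\alpha_5(\dd\otimes\DD\dd)_\sym\\
&+\tfrac\lambda\gamma\,\dd\otimes\DD\dd+\tau_1(\av\cdot\DD\av)\,\av\otimes\av
+2\tau_2(\av\otimes\DD\av)_\sym\\
&+2\kappa_1\big((\av\otimes\rd)_\sym+(\dd\otimes\DD\av)_\skw\big)
+2\kappa_2(\dd\cdot\DD\av)(\dd\otimes\av)_\sym\\
&+\kappa_3\big((\dd\cdot\DD\dd)\,\av\otimes\av+(\av\cdot\DD\av)\,\dd\otimes\dd\big)\\
&+2\kappa_4\big((\dd\cdot\DD\av)\,\dd\otimes\dd+(\dd\cdot\DD\dd)(\dd\otimes\av)_\sym\big)\\
&+2\kappa_5\big((\dd\cdot\DD\av)\,\av\otimes\av+(\av\cdot\DD\av)(\av\otimes\dd)_\sym\big)\\
&+2\kappa_6\big((\dd\otimes\DD\av)_\sym+(\av\otimes\DD\dd)_\sym\big).
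\end{aligned}
\end{equation}
With the abbreviations
\[
\nu_1:=2\alpha_5+\lambda/\gamma-\lambda^2/\gamma,\qquad
\nu_2:=2\tau_2-4\kappa_1^2\gamma,\qquad \nu_3:=2(\kappa_6-\kappa_1\lambda),
\]
the conditions of~\cite{EL} on the material constants read
\begin{equation}\label{con}
\begin{gathered}
\lambda_p,\ \gamma,\ \alpha_1,\ \alpha_4,\ \tau_1,\ \kappa_2,\ \nu_1,\ \nu_2>0,\\
4\kappa_3^2<\alpha_1\tau_1,\qquad 8\kappa_4^2<\alpha_1\kappa_2,\qquad
8\kappa_5^2<\kappa_2\tau_1,\qquad \nu_3^2<\nu_1\nu_2 .
\end{gathered}
\end{equation}
The initial and boundary conditions are
\begin{equation}\label{data}
(\dd,\phi,\vv)|_{t=0}=(\dd_0,\phi_0,\vv_0),\qquad
\dd=\dd_1,\quad \phi=\partial_{\f n}\phi=0,\quad\vv=0\quad\text{on }\partial\Omega ,
\end{equation}
where $\dd_1$ does not depend on time.

\subsection{Free energy potential}
For $u=(\dd,\phi)\in U$, put $Ju:=(\dd,\nabla\phi)\in H^1(\Omega;\R^6)$. The free energy is
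\[
\F(u):=\frac12\A(u,u)+\int_\Omega f(Ju)\de\f x,
\]
where, for $e=(\f\psi,\zeta)\in U$ and positive constants $k_1,k_3,k_5,B_0,B_1,
\varepsilon_1,\varepsilon_2$,
\begin{align}
\A(u,e)&:=k_1(\nabla\cdot\dd,\nabla\cdot\f\psi)+k_3(\nabla\times\dd,\nabla\times\f\psi)
+k_5(\Delta\phi,\Delta\zeta),\notag\\
f(\dd,\nabla\phi)&:=\frac{B_0}2\big(|\nabla\phi|^2+\dd\cdot\av-2\big)^2
+\frac{B_1}2|\dd\times\av|^2
+\frac{(|\dd|^2-1)^2}{4\varepsilon_1}+\frac{(|\nabla\phi|^2-1)^2}{4\varepsilon_2}.\label{f}
\end{align}
Thus $f$ is a nonnegative quartic polynomial in $z=(\dd,\f b)\in\R^6$, where $\f b$ stands for
$\nabla\phi$. We write $f'=(f_{\dd},f_{\f b})$ for its gradient and use only that
\begin{equation}\label{growth}
f\in\Co^2(\R^6),\qquad f\ge0,\qquad |f''(z)|\le c(1+|z|)^2 .
\end{equation}
The variational derivatives of $\F$ with respect to $\dd$ and $\phi$ are
\begin{equation}\label{qj}
\f q=\Lambda\dd+f_{\dd}(Ju),\qquad j=k_5\Delta^2\phi-\nabla\cdot f_{\f b}(Ju),
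\end{equation}
where $\Lambda\dd:=-k_1\nabla(\nabla\cdot\dd)+k_3\nabla\times\nabla\times\dd$.

\subsection{Existence of weak solutions}
\begin{defi}[Weak solution]\label{def}
A weak solution is a triple
\begin{equation}\label{class}
\begin{aligned}
\dd&\in L^\infty(H^1)\cap L^2(H^2)\cap W^{1,4/3}(L^2),\\
\phi&\in L^\infty(H^2_0)\cap L^2(H^4)\cap W^{1,2}(L^2),\\
\vv&\in L^\infty(L^2_\sigma)\cap L^2(V)\cap W^{1,2}(Y^*)
\end{aligned}
\end{equation}
that satisfies~\eqref{data}, solves \eqref{dir} and~\eqref{lay} almost everywhere with $\f q$
and $j$ from~\eqref{qj}, and fulfills
\begin{equation}\label{weakmom}
\int_0^T\Big(\langle\partial_t\vv-\f g,\f\varphi\rangle
+\big((\vv\cdot\nabla)\vv-(\nabla\dd)^T\f q-j\nabla\phi,\f\varphi\big)
+(\f T^V,\nabla\f\varphi)\Big)\de t=0
\end{equation}
for every solenoidal $\f\varphi\in\Co_c^\infty(\Omega\times(0,T);\R^3)$.
\end{defi}
This is \cite[Definition~2.2]{EL}. There, \eqref{dir} and~\eqref{lay} are written in the
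equivalent tested form, and the last space for $\phi$ is printed as $L^2(L^2)$. We require the
stronger property $\phi\in W^{1,2}(L^2)$, which the proof in~\cite{EL} also gives.

\begin{theorem}[Existence of weak solutions]\label{main}
Let $\Omega\subset\R^3$ be a bounded domain of class $\Co^4$, and let~\eqref{con} hold. Suppose
that $\dd_0\in H^1$ has trace $\dd_1\in H^{3/2}(\partial\Omega)$, and that $\phi_0\in H^2_0$,
$\vv_0\in L^2_\sigma$ and $\f g\in L^2(V^*)$. Then \eqref{sys}, \eqref{data} has a weak solution
in the sense of Definition~\ref{def}.
\end{theorem}

\section{Preliminaries}\label{sec:pre}
\subsection{Important inequalities}
We use Rellich's theorem, the Sobolev embeddings $W^{1,6/5}\hookrightarrow L^2$,
$H^1\hookrightarrow L^6$ and $H^2\hookrightarrow W^{1,6}\hookrightarrow L^\infty$, and H\"older's
inequality in the form
\begin{equation}\label{holder}
\|h_1h_2h_3\|_{L^p}\le\|h_1\|_{L^6}\|h_2\|_{L^6}\|h_3\|_{L^r},\qquad
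(r,p)\in\{(2,6/5),\,(6,2)\}.
\end{equation}
Integration by parts gives
\begin{equation}\label{korn}
\|\nabla\f h\|^2=\|\nabla\cdot\f h\|^2+\|\nabla\times\f h\|^2
=2\|(\nabla\f h)_\sym\|^2-\|\nabla\cdot\f h\|^2\qquad(\f h\in H^1_0).
\end{equation}
Apply the first identity to $\f\psi$ and $\nabla\zeta$, where $(\f\psi,\zeta)\in U_0$. With
Poincar\'e's inequality, it shows that $\A$ is an equivalent inner product on $U_0$. To read off
the exponent $4/3$ in~\eqref{class} at the very end, we need
\begin{equation}\label{agmon}
\|h\|_{L^\infty}^2+\|\nabla h\|_{L^3}^2\le c\|h\|_{H^1}\|h\|_{H^2}\qquad(h\in H^2).
\end{equation}
This follows from $\|h\|_{L^\infty}^2\le c\|h\|_{L^6}\|h\|_{W^{1,6}}$
(see~\cite[Theorems~5.8 and~5.9]{AF}) and H\"older's inequality.

We also quote two classical results on linear elliptic equations. The operator $\Lambda$ is
strongly elliptic, since its symbol has the quadratic form
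$k_1(\f\xi\cdot\f\eta)^2+k_3|\f\xi\times\f\eta|^2\ge\min\{k_1,k_3\}|\f\xi|^2|\f\eta|^2$. Hence
every $\dd\in H^1$ with $\Lambda\dd\in L^2$ and trace $\dd_1\in H^{3/2}(\partial\Omega)$ lies in
$H^2$, and
\begin{equation}\label{ell1}
\|\dd\|_{H^2}\le c\big(\|\Lambda\dd\|+\|\dd\|_{H^1}+\|\dd_1\|_{H^{3/2}(\partial\Omega)}\big)
\end{equation}
(see \cite[Theorems~4.16 and~4.18]{Mc}). Next, for $1<p<\infty$, $\partial\Omega\in\Co^4$ and
$h\in L^p$, the problem $\Delta^2\phi=h$ has a unique solution in $W^{4,p}\cap W^{2,p}_0$, with
norm at most $c\|h\|_{L^p}$ (see \cite[Theorem~2.20 and Corollary~2.21]{GGS}). For $p\ge6/5$,
this solution belongs to $H^2_0$, where $\Delta^2$ is injective. Hence every $\phi\in H^2_0$ with
$\Delta^2\phi\in L^p$ lies in $W^{4,p}$, and
\begin{equation}\label{ell2}
\|\phi\|_{W^{4,p}}\le c\|\Delta^2\phi\|_{L^p},\qquad p\in\{6/5,\,2\}.
\end{equation}

\subsection{Viscous stress and free energy}
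Consider the symmetric matrices
\[
\f M_1:=\begin{pmatrix}\alpha_1&\kappa_3&2\kappa_4\\ \kappa_3&\tau_1&2\kappa_5\\
2\kappa_4&2\kappa_5&2\kappa_2\end{pmatrix}\in\R^{3\times3},\qquad
\f M_2:=\begin{pmatrix}\nu_1\f I&\nu_3\f I\\ \nu_3\f I&\nu_2\f I\end{pmatrix}\in\R^{6\times6}.
\]
Both are positive definite by~\eqref{con}. Indeed, $\nu_3^2<\nu_1\nu_2$, and after symmetric
scaling of $\f M_1$ to unit diagonal, its off-diagonal entries have modulus less than $1/2$.

For $u=(\dd,\phi)$ and a vector field $\ww$ with $\EE:=(\nabla\ww)_\sym$ and
$\f R:=(\nabla\ww)_\skw$, define
\begin{align*}
X_1(\EE)&:=(\dd\cdot\EE\dd,\ \av\cdot\EE\av,\ \dd\cdot\EE\av),\qquad
X_2(\EE):=(\EE\dd,\ \EE\av),\\
\Sv(u)\ww&:=\big(\sqrt{\alpha_4}\,\EE,\ \f M_1^{1/2}X_1(\EE),\ \f M_2^{1/2}X_2(\EE)\big),\\
\B(u)\ww&:=\big((\ww\cdot\nabla)\dd-\f R\dd+\lambda\EE\dd+2\kappa_1\gamma\EE\av,\
\ww\cdot\nabla\phi\big).
\end{align*}
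With $\mu:=(\f q,j)$ and $\Gamma\mu:=(\gamma\f q,\lambda_pj)$, equations \eqref{dir}
and~\eqref{lay} become $\partial_tu+\B(u)\vv+\Gamma\mu=0$. The same operator $\B$ appears in the
momentum balance.

\begin{lem}[Structure of the stress]\label{lem:stress}
At every point where~\eqref{dir} holds, and for every vector field $\ww$,
\begin{equation}\label{stress}
\f T^V:\nabla\ww-\big((\nabla\dd)^T\f q+j\nabla\phi\big)\cdot\ww
=\Sv(u)\vv\cdot\Sv(u)\ww-\mu\cdot\B(u)\ww .
\end{equation}
\end{lem}
\begin{proof}
We have $(\f x\otimes\f y)_\sym:\nabla\ww=\f y\cdot\EE\f x$ and
$(\f x\otimes\f y)_\skw:\nabla\ww=-\f y\cdot\f R\f x$. Sorting the terms of~\eqref{TV} gives
\begin{align*}
\f T^V:\nabla\ww={}&\alpha_4\DD:\EE+X_1(\DD)\cdot\f M_1X_1(\EE)
+\big[\tfrac\lambda\gamma\rd+(2\alpha_5+\tfrac\lambda\gamma)\DD\dd+2\kappa_6\DD\av\big]
\cdot\EE\dd\\
&+\big[2\kappa_1\rd+2\kappa_6\DD\dd+2\tau_2\DD\av\big]\cdot\EE\av
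-\big[\tfrac1\gamma\rd+\tfrac\lambda\gamma\DD\dd+2\kappa_1\DD\av\big]\cdot\f R\dd .
\end{align*}
By~\eqref{dir}, the three brackets equal
\[
\nu_1\DD\dd+\nu_3\DD\av-\lambda\f q,\qquad
\nu_3\DD\dd+\nu_2\DD\av-2\kappa_1\gamma\f q,\qquad -\f q .
\]
Therefore $\f T^V:\nabla\ww=\Sv(u)\vv\cdot\Sv(u)\ww
-\f q\cdot(\lambda\EE\dd+2\kappa_1\gamma\EE\av-\f R\dd)$. Since
$(\nabla\dd)^T\f q\cdot\ww=\f q\cdot(\ww\cdot\nabla)\dd$, this is~\eqref{stress}.
\end{proof}

\begin{lem}[Continuity]\label{lem:lip}
For both pairs $(r,p)$ in~\eqref{holder}, the maps
\[
u\mapsto f'(Ju)\in L^2,\qquad u\mapsto\Sv(u)\in\Li(W^{1,r},L^p),\qquad
u\mapsto\B(u)\in\Li(W^{1,r},L^p)
\]
are bounded and Lipschitz continuous on bounded subsets of $U$.
\end{lem}
\begin{proof}
At $u=0$, the three maps clearly take values in the stated spaces, so it suffices to estimate
differences. Let $z=Ju$, $\tilde z=J\tilde u$ and $\rho=1+|z|+|\tilde z|$. Then $\rho$ is bounded
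in $L^6$, and $\|z-\tilde z\|_{L^6}\le c\|u-\tilde u\|_U$. Pointwise,
\begin{align*}
|f'(z)-f'(\tilde z)|&\le c\rho^2|z-\tilde z|,\\
|\Sv(u)\ww-\Sv(\tilde u)\ww|&\le c\rho\,|z-\tilde z|\,|\nabla\ww|,\\
|\B(u)\ww-\B(\tilde u)\ww|&\le c|z-\tilde z|\,(|\ww|+|\nabla\ww|)
+|\nabla\dd-\nabla\tilde{\dd}|\,|\ww| .
\end{align*}
Inequality~\eqref{holder} applies to every product except the last. For that one, use
$\ww\in L^3$ if $r=2$ and $\ww\in L^\infty$ if $r=6$.
\end{proof}

In particular, $\F$ is continuously differentiable on $U$, with
$\langle\F'(u),e\rangle=\A(u,e)+(f'(Ju),Je)$. The next lemma is the only place where the
smoothness of $\partial\Omega$ and of $\dd_1$ is needed.

\begin{lem}[Regularity]\label{lem:reg}
Let $u=(\dd,\phi)\in H^1\times H^2_0$ with $\|u\|_U\le K$, and let $\dd$ have trace
$\dd_1\in H^{3/2}(\partial\Omega)$. Suppose that $\mu=(\f q,j)\in L^2$ satisfies
$(\mu,e)=\langle\F'(u),e\rangle$ for all $e\in U_0$. Then $u\in H^2\times H^4$, the
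identities~\eqref{qj} hold almost everywhere, and
\[
\|\dd\|_{H^2}+\|\phi\|_{H^4}\le c\,(1+\|\mu\|),
\]
where $c$ depends on $u$ only through $K$ and $\dd_1$.
\end{lem}
\begin{proof}
The hypothesis gives~\eqref{qj} in the sense of distributions. Let $z=Ju$. Since
$\|f'(z)\|\le c$ by Lemma~\ref{lem:lip}, estimate~\eqref{ell1} yields
$\|\dd\|_{H^2}\le c(1+\|\mu\|)$.

Approximating $z$ in $H^1$ by smooth functions and using~\eqref{growth}, we obtain the chain rule
$\nabla(f'(z))=f''(z)\nabla z$. Thus $|\Delta^2\phi|\le c|j|+c(1+|z|)^2|\nabla z|$, with
$\|z\|_{L^6}\le c$. By \eqref{holder} and~\eqref{ell2},
\begin{equation}\label{boot}
\|\phi\|_{W^{4,p}}\le c\big(\|j\|+\|\nabla z\|_{L^r}\big)
\end{equation}
for either pair $(r,p)$, provided that $\nabla z\in L^r$. The pair $(2,6/5)$ and the embedding
$W^{4,6/5}\hookrightarrow H^3$ give $\|\phi\|_{H^3}\le c(1+\|\mu\|)$. Consequently,
\[
\|\nabla z\|_{L^6}\le c\big(\|\dd\|_{H^2}+\|\phi\|_{H^3}\big)\le c(1+\|\mu\|).
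\]
Now~\eqref{boot} with the pair $(6,2)$ gives the bound in $H^4$.
\end{proof}

\section{Galerkin approximation and proof of the main result}\label{sec:proof}
We assume the hypotheses of Theorem~\ref{main} and put $u_0:=(\dd_0,\phi_0)$. Guided by
Lemma~\ref{lem:stress}, we treat $\mu$ as an independent unknown and solve
\begin{subequations}\label{mix}
\begin{align}
(\mu,e)&=\A(u,e)+(f'(Ju),Je),\label{mixa}\\
(\partial_tu,e)&=-(\B(u)\vv+\Gamma\mu,e),\label{mixb}\\
\langle\partial_t\vv,\ww\rangle&=\langle\f g-\Gv(u,\mu,\vv),\ww\rangle\label{mixc}
\end{align}
\end{subequations}
for all $e\in U_0$ and $\ww\in Y$, where
\[
\langle\Gv(u,\mu,\vv),\ww\rangle:=((\vv\cdot\nabla)\vv,\ww)+(\Sv(u)\vv,\Sv(u)\ww)
-(\mu,\B(u)\ww).
\]
Lemma~\ref{lem:lip} and $Y\hookrightarrow W^{1,6}\hookrightarrow L^\infty$ show that
\begin{equation}\label{rhs}
\|\B(u)\vv+\Gamma\mu\|_{L^{6/5}}+\|\Gv(u,\mu,\vv)\|_{Y^*}
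\le c\big(\|\vv\|_V+\|\mu\|+\|\Sv(u)\vv\|\big),
\end{equation}
with $c$ depending on bounds for $\|u\|_U$ and $\|\vv\|$.

\subsection{Galerkin approximation and local existence}
Choose any $L^2$-orthonormal sequences $(e_i)\subset U_0$ and $(\ww_i)\subset Y$ whose spans are
dense in $U_0$ and $Y$, respectively. They exist by separability and the Gram--Schmidt process,
and they are orthonormal bases of $L^2(\Omega;\R^4)$ and $L^2_\sigma$. For $n\ge1$, let $U_n$ and
$Y_n$ be the spans of their first $n$ elements, and let $P_n$ be the $L^2$-orthogonal projection
onto $Y_n$. We look for
\[
u_n(t)\in u_0+U_n,\quad \mu_n(t)\in U_n,\quad \vv_n(t)\in Y_n,\qquad
u_n(0)=u_0,\quad\vv_n(0)=P_n\vv_0,
\]
satisfying~\eqref{mix} for all $e\in U_n$ and $\ww\in Y_n$. The shift by $u_0$ takes care of both
the initial and the boundary values of $u_n$.

Equation~\eqref{mixa} says that $\mu_n=\sum_{i\le n}\langle\F'(u_n),e_i\rangle e_i$. The other two
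equations then form a system $x'=\Phi(x)+h(t)$ for the $2n$ coefficients of $u_n-u_0$ and
$\vv_n$. Here $h\in L^2(0,T)$, and $\Phi$ is locally Lipschitz by Lemma~\ref{lem:lip}. This system
has an absolutely continuous local solution, which can be continued as long as it stays bounded.

\subsection{Energy inequality and a priori estimate}
\begin{lem}[A priori estimate]\label{lem:energy}
The approximate solutions exist on $[0,T]$ and satisfy
\begin{equation}\label{apriori}
\sup_{[0,T]}\big(\|u_n\|_U^2+\|\vv_n\|^2\big)
+\int_0^T\big(\|\mu_n\|^2+\|\vv_n\|_V^2+\|\Sv(u_n)\vv_n\|^2\big)\de t\le c .
\end{equation}
\end{lem}
\begin{proof}
Take $e=\partial_tu_n$ in~\eqref{mixa}, $e=\mu_n$ in~\eqref{mixb} and $\ww=\vv_n$
in~\eqref{mixc}. The two terms containing $\B$ cancel, and $((\vv_n\cdot\nabla)\vv_n,\vv_n)=0$.
Hence
\[
\frac{\mathrm d}{\mathrm dt}\Big(\F(u_n)+\frac12\|\vv_n\|^2\Big)+(\Gamma\mu_n,\mu_n)
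+\|\Sv(u_n)\vv_n\|^2=\langle\f g,\vv_n\rangle .
\]
By~\eqref{korn}, $\|\Sv(u_n)\vv_n\|^2\ge\frac{\alpha_4}2\|\nabla\vv_n\|^2$. The right-hand side is
therefore at most $\frac12\|\Sv(u_n)\vv_n\|^2+c\|\f g\|_{V^*}^2$. The initial energy is at most
$\F(u_0)+\frac12\|\vv_0\|^2$, and $\F\ge0$. Integration in time thus bounds $\F(u_n)$ and all
terms of~\eqref{apriori} but the first. For the first, $u_n-u_0\in U_0$ and $f\ge0$ give
\[
\|u_n-u_0\|_U^2\le c\,\A(u_n-u_0,u_n-u_0)\le c\big(\F(u_n)+\F(u_0)\big).
\]
These bounds hold on the whole interval of existence, which is therefore $[0,T]$.
\end{proof}

\subsection{Convergence of the approximate solutions}
\begin{lem}[Compactness]\label{lem:weak}
There are $u\in\Co_w(U)$ with values in $u_0+U_0$, $\mu\in L^2(L^2)$ and
$\vv\in\Co_w(L^2_\sigma)\cap L^2(V)$ such that, along a subsequence,
\begin{gather*}
u_n(t)\rightharpoonup u(t)\ \text{in }U\quad\text{and}\quad
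\vv_n(t)\rightharpoonup\vv(t)\ \text{in }L^2_\sigma\qquad\text{for every }t\in[0,T],\\
\mu_n\rightharpoonup\mu\ \text{in }L^2(L^2),\qquad
\vv_n\rightharpoonup\vv\ \text{in }L^2(V),\qquad \vv_n\to\vv\ \text{in }L^2(L^2).
\end{gather*}
In particular, $u(0)=u_0$ and $\vv(0)=\vv_0$.
\end{lem}
\begin{proof}
Fix $i$. By \eqref{mix}, \eqref{rhs} and~\eqref{apriori}, the functions $(u_n,e_i)$ and
$(\vv_n,\ww_i)$, $n\ge i$, are bounded in $H^1(0,T)$. The Arzel\`a--Ascoli theorem and a diagonal
argument give a subsequence along which each of these Fourier coefficients converges uniformly
on $[0,T]$. Since $u_n(t)$ and $\vv_n(t)$ are bounded in $U$ and $L^2_\sigma$, they converge weakly
in these spaces for every $t$. The limits $u$ and $\vv$ are bounded and have continuous Fourier
coefficients, so they are weakly continuous.

The unit ball of $V$ is relatively compact in $L^2_\sigma$. Hence
$\delta_i:=\|I-P_i\|_{\Li(V,L^2)}\to0$. By~\eqref{apriori},
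\[
\|\vv_n-\vv_m\|_{L^2(L^2)}\le\|P_i(\vv_n-\vv_m)\|_{L^2(L^2)}+c\,\delta_i .
\]
Letting first $n,m\to\infty$ and then $i\to\infty$ shows that $(\vv_n)$ converges in $L^2(L^2)$,
necessarily to $\vv$. The two remaining weak convergences follow from~\eqref{apriori} after a
further extraction.
\end{proof}

The following lemma takes the place of all higher-order estimates for $u_n$.

\begin{lem}[Strong convergence]\label{lem:strong}
Along the same subsequence, $u_n\to u$ in $L^2(U)$.
\end{lem}
\begin{proof}
Let $\Pi_n$ be the $\A$-orthogonal projection of $U_0$ onto $U_n$, and put
$y_n:=\Pi_n(u_n-u)$. Then $\|y_n(t)\|_U\le c$. Since $u_n-u_0\in U_n$,
\begin{equation}\label{ritz}
u_n-u-y_n=(I-\Pi_n)(u_0-u)\to0
\end{equation}
in $U$ for every $t$, and hence in $L^2(U)$ by dominated convergence. In particular,
$y_n(t)\rightharpoonup0$ in $U$ for every $t$. Taking $e=y_n$ in~\eqref{mixa}, we find
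\[
\A(y_n,y_n)=\A(u_n-u,y_n)=(\mu_n,y_n)-(f'(Ju_n),Jy_n)-\A(u,y_n).
\]
By weak convergence and Rellich's theorem, the uniformly bounded functions $\A(u,y_n)$,
$\|y_n\|$ and $\|Jy_n\|$ tend to zero for every $t$, and thus in $L^2(0,T)$. Moreover, $\mu_n$ and
$f'(Ju_n)$ are bounded in $L^2(L^2)$ by~\eqref{apriori} and Lemma~\ref{lem:lip}. It follows that
$\int_0^T\A(y_n,y_n)\de t\to0$, that is, $y_n\to0$ in $L^2(U)$. With~\eqref{ritz}, this proves the
claim.
\end{proof}

\begin{lem}[Limit equations]\label{lem:limit}
We have $\Sv(u)\vv\in L^2(L^2)$, $u\in W^{1,2}(L^{6/5})$ and $\vv\in W^{1,2}(Y^*)$. For almost
every $t$, the triple $(u,\mu,\vv)$ satisfies~\eqref{mix} for all $e\in U_0$ and $\ww\in Y$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:lip} and~\ref{lem:strong} and the uniform bound on $u_n$ in $U$,
\begin{equation}\label{coeff}
f'(Ju_n)\to f'(Ju)\ \text{in }L^2(L^2),\qquad
\int_0^T\Big(\|\Sv(u_n)-\Sv(u)\|_{\Li}^2+\|\B(u_n)-\B(u)\|_{\Li}^2\Big)\de t\to0,
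\end{equation}
where $\Li=\Li(W^{1,r},L^p)$ for either pair $(r,p)$. Take $(r,p)=(2,6/5)$ and write
\[
\Sv(u_n)\vv_n-\Sv(u)\vv=\big(\Sv(u_n)-\Sv(u)\big)\vv_n+\Sv(u)(\vv_n-\vv).
\]
In $L^1(L^{6/5})$, the first term tends to zero strongly and the second weakly. The same argument
gives $\B(u_n)\vv_n\rightharpoonup\B(u)\vv$ in $L^1(L^{6/5})$. In view of~\eqref{apriori}, we even
have $\Sv(u_n)\vv_n\rightharpoonup\Sv(u)\vv$ in $L^2(L^2)$.

Now fix $\ww\in Y$. By~\eqref{coeff} with $(r,p)=(6,2)$ and by Lemma~\ref{lem:weak}, each term of
\[
\langle\Gv(u_n,\mu_n,\vv_n),\ww\rangle=(\nabla\vv_n,\ww\otimes\vv_n)
+(\Sv(u_n)\vv_n,\Sv(u_n)\ww)-(\mu_n,\B(u_n)\ww)
\]
has a first factor that converges weakly and a second that converges strongly in $L^2(L^2)$.
We may therefore take $e=e_i$ and $\ww=\ww_i$ in the Galerkin equations, integrate over $(0,t)$,
and let $n\to\infty$. Since $i$ and $t$ are arbitrary, density gives~\eqref{mixa} for almost every
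$t$, as well as
\[
u(t)=u_0-\int_0^t\big(\B(u)\vv+\Gamma\mu\big)\de s,\qquad
\vv(t)=\vv_0+\int_0^t\big(\f g-\Gv(u,\mu,\vv)\big)\de s .
\]
Here the integrands lie in $L^2(L^{6/5})$ and $L^2(Y^*)$, respectively, by~\eqref{rhs}. This
proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $u=(\dd,\phi)$ and $\mu=(\f q,j)$. By Lemma~\ref{lem:weak}, the conditions~\eqref{data} hold
and $u\in L^\infty(H^1\times H^2_0)$. By Lemmas~\ref{lem:weak} and~\ref{lem:limit}, $\vv$ lies in
the class~\eqref{class}.

Because of~\eqref{mixa}, Lemma~\ref{lem:reg} applies at almost every time, with one constant. It
shows that $\f q$ and $j$ are given by~\eqref{qj} and, since $\mu\in L^2(L^2)$, that
$u\in L^2(H^2\times H^4)$. (Measurability with values in $H^2\times H^4$ follows from Pettis'
theorem.)

Equation~\eqref{mixb} says that \eqref{dir} and~\eqref{lay} hold almost everywhere. With $z=Ju$,
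these equations and~\eqref{agmon} give
\begin{align*}
\|\partial_t\phi\|&\le\|\vv\|_{L^6}\|\nabla\phi\|_{L^3}+\lambda_p\|j\|
\le c\big(\|\vv\|_V+\|j\|\big),\\
\|\partial_t\dd\|&\le\|\vv\|_{L^6}\|\nabla\dd\|_{L^3}+c\|\nabla\vv\|\,\|z\|_{L^\infty}
+\gamma\|\f q\|\le c\big(\|\vv\|_V\|z\|_{H^2}^{1/2}+\|\f q\|\big).
\end{align*}
The first bound is in $L^2(0,T)$. The second is in $L^{4/3}(0,T)$, because
$\|z\|_{H^2}^{1/2}\in L^4(0,T)$. This completes the verification of~\eqref{class}.

Finally, since~\eqref{dir} holds almost everywhere, so does~\eqref{stress}. As the values of
$\ww$ and $\nabla\ww$ at a point are arbitrary, \eqref{stress} implies
$|\f T^V|\le c(1+|z|)^2(|\Sv(u)\vv|+|\mu|)$. Thus $\f T^V\in L^2(L^{6/5})$ by~\eqref{holder}, and
every term of~\eqref{weakmom} is defined. Taking $\ww=\f\varphi(t)$ in~\eqref{mixc},
inserting~\eqref{stress} and integrating over $(0,T)$ gives~\eqref{weakmom}.
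\end{proof}

\begin{rem}
Lemmas~\ref{lem:energy}--\ref{lem:limit} use no elliptic regularity. They provide a solution
of~\eqref{mix} on every bounded Lipschitz domain and for every $u_0\in U$, with the boundary
values of $u_0$.
\end{rem}

\section{Oseen constraint}\label{sec:oseen}
The choice $\av=\nabla\phi$ enforces the Oseen constraint $\nabla\times\av=0$. To relax it,
Emmrich and Lasarzik~\cite[Section~5]{EL} propose a smoothed normalization of $\nabla\phi$ and
indicate how their proof adapts. The proof above covers, for instance,
\[
\av=\av(\nabla\phi),\qquad \av(\f b):=\frac{\f b}{\sqrt{\varepsilon+|\f b|^2}},
\qquad\varepsilon>0,
\]
inserted for $\av$ in \eqref{dir}, \eqref{TV} and~\eqref{f}.

Indeed, Lemma~\ref{lem:stress} holds for any vector $\av$. The other steps use
only~\eqref{growth} and the fact that $\av$ is a Lipschitz function of $\nabla\phi$ vanishing at
zero. It remains to check~\eqref{growth}. The functions $\av$, $\av'$ and $(1+|\f b|)\av''$ are
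bounded. So if $h(z)$ denotes $|\f b|^2+\dd\cdot\av-2$ or a component of $\dd\times\av$, then
\[
|h|\le c(1+|\f b|)(1+|z|),\qquad |h'|\le c(1+|z|),\qquad |h''|\le c\,\frac{1+|z|}{1+|\f b|}.
\]
Hence $|(h^2)''|\le c(1+|z|)^2$, and the two penalty terms in~\eqref{f} are unchanged.
Theorem~\ref{main} therefore holds for this layer normal as well.

\small
\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}
\bibitem{AF} R.\,A.~Adams and J.\,J.\,F.~Fournier. \emph{Sobolev Spaces}. Second edition,
Academic Press, 2003.

\bibitem{E} W.~E. Nonlinear continuum theory of smectic-A liquid crystals.
\emph{Arch. Rational Mech. Anal.} 137 (1997), 159--175.

\bibitem{EFM} C.\,M.~Elliott, D.\,A.~French and F.\,A.~Milner. A second order splitting method
for the Cahn--Hilliard equation. \emph{Numer. Math.} 54 (1989), 575--590.

\bibitem{EL} E.~Emmrich and R.~Lasarzik. Existence of weak solutions to a dynamic model for
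smectic-A liquid crystals under undulations. arXiv:1812.09106, 2018.

\bibitem{EL2} E.~Emmrich and R.~Lasarzik. Existence of weak solutions to the Ericksen--Leslie
model for a general class of free energies. arXiv:1711.10277, 2017.

\bibitem{GGS} F.~Gazzola, H.-C.~Grunau and G.~Sweers. \emph{Polyharmonic Boundary Value
Problems}. Lecture Notes in Mathematics 1991, Springer, 2010.

\bibitem{GG} V.~Girault and F.~Guill\'en-Gonz\'alez. Mixed formulation, approximation and
decoupling algorithm for a penalized nematic liquid crystals model.
\emph{Math. Comp.} 80 (2011), 781--819.

\bibitem{Ho} E.~Hopf. \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen
Grundgleichungen. \emph{Math. Nachr.} 4 (1951), 213--231.

\bibitem{LL} F.-H.~Lin and C.~Liu. Nonparabolic dissipative systems modeling the flow of liquid
crystals. \emph{Comm. Pure Appl. Math.} 48 (1995), 501--537.

\bibitem{Liu} C.~Liu. Dynamic theory for incompressible smectic-A liquid crystals: existence and
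regularity. \emph{Discrete Contin. Dynam. Systems} 6 (2000), 591--608.

\bibitem{Mc} W.~McLean. \emph{Strongly Elliptic Systems and Boundary Integral Equations}.
Cambridge University Press, 2000.

\bibitem{SW} A.~Segatti and H.~Wu. Finite dimensional reduction and convergence to equilibrium
for incompressible smectic-A liquid crystal flows. arXiv:1011.0358, 2010.

\bibitem{So} T.~Soddemann, G.\,K.~Auernhammer, H.~Guo, B.~D\"unweg and K.~Kremer. Shear-induced
undulation of smectic-A: molecular dynamics simulations vs.\ analytical theory.
\emph{Eur. Phys. J. E} 13 (2004), 141--151.

\bibitem{St} I.\,W.~Stewart. Dynamic theory for smectic A liquid crystals.
\emph{Contin. Mech. Thermodyn.} 18 (2007), 343--360.

\bibitem{Ze} E.~Zeidler. \emph{Nonlinear Functional Analysis and its Applications II/B:
Nonlinear Monotone Operators}. Springer, 1990.
\end{thebibliography}
\end{document}
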